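\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{nremark}{Remark}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
{2.25ex \@plus1ex \@minus.2ex}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Algd}{\mathrm{Algd}_A}
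\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}[1]{\langle #1\rangle}

\title{When do Lie algebroids form a model category?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nuiten showed that dg-Lie algebroids and $L_\infty$-algebroids over a commutative dg-algebra $A$ of characteristic zero form semi-model categories. We extend his lifting and factorisation axioms from cofibrant domains to all domains that are flat over $A$. We then prove that the quasi-isomorphisms are the weak equivalences of some model structure only when his semi-model structure is already one, and we give a necessary and sufficient condition for this, valid for every $A$. For cofibrant $A$, it holds only if $A$ is the ground field or is acyclic.
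\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to measure how far the homotopy theory of differential graded Lie algebroids is from being given by a model category. Let $A$ be a commutative dg-algebra over a field $k$ of characteristic zero. For suitable $A$, dg-Lie algebroids over $A$ up to quasi-isomorphism classify formal moduli problems around $\mathrm{Spec}(A)$ \cite{nuiK}, so one would like to treat them with the standard tools of homotopical algebra.

Vezzosi \cite{vez} stated that, for cofibrant $A$, the quasi-isomorphisms and surjections form a model structure. Nuiten \cite{nui} found a counterexample over $k[x,y]$ and proved that, for every $A$, they form a \emph{semi-model} structure. This means that the two axioms about trivial cofibrations are only guaranteed for maps with cofibrant domain. The restriction is severe: without its differential, a cofibrant Lie algebroid is a retract of a free one. Our first result replaces it by a condition on the underlying module alone. Here and below, an \emph{algebroid} is either a dg-Lie algebroid or an $L_\infty$-algebroid.

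\begin{ntheorem}
Let $\g$ be an algebroid which is flat as a graded $A$-module. Then every map out of $\g$ factors as a trivial cofibration followed by a fibration, and every trivial cofibration out of $\g$ lifts against all fibrations. Moreover, pushouts along cofibrations preserve quasi-isomorphisms between strongly flat algebroids.
\end{ntheorem}

This applies to every algebroid built from vector bundles, and to every algebroid whose underlying dg-module is cofibrant. It is then natural to ask whether all hypotheses on the domain can be removed. Nuiten's counterexample concerns one algebra and one class of fibrations, and leaves open that a better choice of fibrations gives a model structure. Our second result shows that no other choice can help.

\begin{ntheorem}
For any $A$, the following are equivalent:
\begin{enumerate}
\item algebroids over $A$ admit some model structure whose weak equivalences are the quasi-isomorphisms;
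\item Nuiten's semi-model structure is a model structure;
\item for every algebroid $\g$, the elements killed by all maps from $\g$ to transitive algebroids form an acyclic complex.
\end{enumerate}
For cofibrant $A$, these conditions hold if and only if $A=k$ or $A$ is acyclic. They fail for all finitely generated algebras of positive Krull dimension and for the functions on any smooth manifold of positive dimension. They hold for all fields and for all algebras $k[x]/(f)$ with $f\neq 0$.
\end{ntheorem}

In particular, already over $k[x]$ there is no model structure at all with the quasi-isomorphisms as weak equivalences. We complement this with two genuine model categories that exist for every $A$ (Theorem \ref{thm:genuine}). One has fewer weak equivalences. The other is a coslice category, and is Quillen equivalent to Nuiten's.

\begin{nremark}[Earlier work]
For algebras over operads, weakening cofibrancy to a condition on underlying objects goes back to Spitzweck \cite{spi}; see \cite{mur,car} for relative left properness. Algebroids over a fixed $A$ are not algebras over an operad. Our filtration on cell attachments is a variant of the one in \cite[Section 4]{nui}, whose transition maps are shown there to be injective when $\g$ is, without differential, a retract of a free algebroid. Our obstruction refines \cite[Example 3.2]{nui}.

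Later work on the subject concerns singular foliations \cite{fre}, curved algebroids \cite{ccn}, a varying base \cite{pis}, and transitive $L_\infty$-algebroids over dg-manifolds \cite{cat,jia}. The last two papers construct a fibrant replacement functor in their differential-geometric setting. To our knowledge, neither of the above theorems appears in these works.
\end{nremark}

\begin{nremark}[What remains open]
The criterion (3) is exact, but we have not turned it into a list of algebras in every case. Among finitely generated ordinary algebras, the cases that we leave undecided are finite-dimensional and not of the form $k[x]/(f)$.
\end{nremark}

\paragraph{Outline}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the results. The theorem on flat algebroids is proved in Section \ref{sec:flat} and the criterion in Section \ref{sec:trans}. In Section \ref{sec:appl} we apply the criterion to specific algebras.

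\paragraph{Conventions}
Complexes are unbounded, with differential $d$ of degree $-1$. Unadorned tensor products are over $k$, and $\pm$ denotes a Koszul sign. Model structures are not assumed to be cofibrantly generated or to have functorial factorisations.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Algebroids}
Let $T=\mathrm{Der}_k(A,A)$ and let $\cO$ be either the Lie operad or the $L_\infty$-operad. An \emph{algebroid} is a dg-$A$-module $\g$ with a $k$-linear $\cO$-algebra structure and an \emph{anchor} $\rho\colon\g\to T$, which is a map of dg-$A$-modules and of $\cO$-algebras. One requires that
\[
[x,ay]=\pm a[x,y]+\rho(x)(a)\,y
\]
and that the brackets of arity $\geq 3$ be $A$-multilinear. Morphisms are strict maps over $T$. The resulting category $\Algd$ is locally presentable, with initial object $0$ and terminal object $T$. Limits, filtered colimits and reflexive coequalisers are computed in complexes over $T$. An algebroid is \emph{transitive} if $\rho$ is surjective. An \emph{ideal} is a dg-submodule of $\ker\rho$ that is stable under brackets with arbitrary elements.

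The forgetful functor to $\cO$-algebras over $T$ has a left adjoint, the \emph{action algebroid} $\lf\mapsto A\otimes\lf$ \cite[Section 2]{nui}. The free algebroid on a complex $V$ over $T$ is therefore $\Free(V)=A\otimes\cO(V)$. The counit $A\otimes\g\to\g$ gives the bar resolution
\begin{equation}\label{eq:bar}
B_\bullet\to\g,\qquad B_n=A^{\otimes n+1}\otimes\g .
\end{equation}
This is a simplicial algebroid whose terms are action algebroids. Its underlying simplicial graded $A$-module is a free resolution of $\g$.

\paragraph{Flat modules}
A dg-$A$-module $M$ is \emph{flat} if its underlying graded module is flat. It is \emph{strongly flat} if, in addition, $M\otimes_A(-)$ preserves quasi-isomorphisms. Cofibrant dg-modules are strongly flat. Each of these three classes contains $A$ and is closed under sums, summands, $\otimes_A$ and tensoring with complexes over $k$. Each also contains any module with an exhaustive filtration, indexed by $\mathbb N$, whose graded pieces lie in the class. We call an algebroid (strongly) flat if its underlying dg-module is.

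\paragraph{The semi-model structure}
A \emph{fibration} of algebroids is a surjection, and a \emph{cofibration} is a map with the left lifting property against surjective quasi-isomorphisms. Such a map is \emph{trivial} if it is a quasi-isomorphism. By the small object argument, every map factors functorially as a cofibration followed by a trivial fibration. Every cofibration $\g\to\h$ is a retract under $\g$ of the composite of a sequence of pushouts of maps $\Free(V)\to\Free(W)$, with $V\subseteq W$ complexes over $T$.

The remaining axioms of a model category are the following, for all $\g$:
\begin{itemize}
\item[$(\mathrm F_\g)$] every map out of $\g$ factors as a trivial cofibration followed by a fibration;
\item[$(\mathrm L_\g)$] every trivial cofibration out of $\g$ has the left lifting property against the fibrations.
\end{itemize}
By \cite[Theorem 3.1]{nui}, they hold for cofibrant $\g$.

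\paragraph{Acyclic cells}
For a complex $D$ over $T$, put $\g\ad D=\g\amalg\Free(D)$, and write $D^0$ for $D$ equipped with the zero map to $T$. An acyclic complex over $k$ is a projective object among complexes. Hence, for acyclic $D$, the map $\g\to\g\ad D$ lifts against all fibrations.

Fix a surjection $D_T\to T$ from an acyclic complex and put $P=\Free(D_T)$. This algebroid is cofibrant, acyclic and transitive, and it maps to every transitive algebroid.

\begin{definition}
An algebroid $\g$ is \emph{admissible} if $\g\to\g\ad D$ is a quasi-isomorphism for every acyclic complex $D$ over $T$.
\end{definition}

\begin{lemma}\label{lem:adm}
If $\g$ is admissible, then $(\mathrm F_\g)$ holds functorially and $(\mathrm L_\g)$ holds. The semi-model structure is a model structure if and only if all algebroids are admissible.
\end{lemma}
\begin{proof}
Given $f\colon\g\to\h$, let $D\to\h$ be a functorial surjection from an acyclic complex. Then $\g\to\g\ad D\to\h$ is the required factorisation. If $f$ is a trivial cofibration, the second map is a trivial fibration. So $f$ is a retract of $\g\to\g\ad D$ and inherits its lifting property. Conversely, in a model category any map that lifts against all fibrations is a weak equivalence.
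\end{proof}

The next lemma uses the path object of \cite{vez}.

\begin{lemma}\label{lem:path}
Let $D$ be an acyclic complex over $T$.
\begin{itemize}
\item[(a)] Two maps $\g\ad D\to\h$ that agree on $\g$ induce the same map on homology.
\item[(b)] The map $\g\to\g\ad{D^0}$ is a quasi-isomorphism for every $\g$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\h^I\subseteq\h\otimes k[u,du]$ be the preimage of $T\subseteq T\otimes k[u,du]$. This is an algebroid, and as a complex
\[
\h^I=\h\oplus\Big(\ker\rho\otimes\big(uk[u]\oplus k[u]du\big)\Big).
\]
Thus $\h\to\h^I$ is a quasi-isomorphism, and the evaluations at $u=0,1$ agree on homology. The map $\h^I\to\h\times_T\h$ is surjective, since $x+u(y-x)$ maps to $(x,y)$. The constant homotopy on $\g$ therefore extends over $\g\ad D$ to a homotopy between the two given maps. This proves (a).

For (b), sending $D$ to zero gives a retraction $\g\ad{D^0}\to\g$. Apply (a) to the identity and the composite $\g\ad{D^0}\to\g\to\g\ad{D^0}$.
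\end{proof}

\section{Main results}\label{sec:main}
We now state the results and draw their first consequences. The longer proofs are deferred to the next three sections.

\begin{theorem}\label{thm:flat}
Let $\g$ be a flat algebroid.
\begin{itemize}
\item[(a)] $\g$ is admissible, so that $(\mathrm F_\g)$ and $(\mathrm L_\g)$ hold.
\item[(b)] Every cofibration $\g\to\h$ is injective with flat cokernel. If $\g$ is strongly flat, or cofibrant as a dg-$A$-module, then so is $\h/\g$.
\item[(c)] Let $\g\to\g'$ be a quasi-isomorphism of strongly flat algebroids and let $\g\to\h$ be a cofibration. Then $\h\to\g'\amalg_\g\h$ is a quasi-isomorphism.
\end{itemize}
\end{theorem}

For other algebroids, the obstruction comes from the following ideal.

\begin{definition}
Let $K(\g)$ be the kernel of $\g\to\g\amalg P$. Since $\g\amalg P$ is transitive and $P$ maps to every transitive algebroid, $K(\g)$ is the intersection of the kernels of all maps from $\g$ to transitive algebroids.
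\end{definition}

\begin{lemma}[cf.\ {\cite[Example 3.2]{nui}}]\label{lem:heis}
Suppose that $m,n\in\g$ have zero anchor and are both annihilated by $a\in A$. Then $v(a)[m,n]\in K(\g)$ for all $v\in T$.
\end{lemma}
\begin{proof}
We compute in $\g\amalg P$, where $v$ has a lift $\tilde v$. From $[\tilde v,an]=0$ we get $v(a)n=\pm a[\tilde v,n]$. The binary bracket is $A$-bilinear on $\ker\rho$, which contains $[\tilde v,n]$. Hence $v(a)[m,n]=\pm[am,[\tilde v,n]]=0$.
\end{proof}

\begin{example}
In Theorem \ref{thm:flat}(a), flatness cannot be replaced by the condition that $\g\otimes_A(-)$ preserve quasi-isomorphisms. Let $A=k[x]$. Let $\g$ have $k$-basis $e_1,e_2,z$ in degree $0$, $de_1,de_2$ in degree $-1$ and $w$ in degree $1$, with $dw=z$. Let $x$ and the anchor act by zero, and let $[e_1,e_2]=z$ be the only non-trivial bracket. This is a contractible dg-$A$-module.

Suppose that $(\mathrm F_\g)$ and $(\mathrm L_\g)$ hold, and choose a trivial cofibration $\g\to\g'$ with $\g'$ transitive. Lemma \ref{lem:heis} shows that $z$ vanishes in $\g'$. So $w$ is a cycle in the acyclic complex $\g'$.

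Now let $E=k[x,x^{-1}]/k[x]$, placed in degree $1$. Map $\g$ to the transitive algebroid $T\ltimes E$ by sending $w$ to $x^{-1}$ and the other basis vectors to zero. This map extends to $\g'$ by $(\mathrm L_\g)$. But $x^{-1}$ is not a boundary, a contradiction.
\end{example}

\begin{theorem}\label{thm:crit}
For any $A$, the following are equivalent:
\begin{enumerate}
\item $\Algd$ has a model structure whose weak equivalences are the quasi-iso\-mor\-phisms.
\item The semi-model structure on $\Algd$ is a model structure.
\item There is a functor $R\colon\Algd\to\Algd$ with transitive values and a natural quasi-isomorphism $\eta\colon\mathrm{id}\to R$.
\item $K(\g)$ is acyclic for every $\g$.
\end{enumerate}
\end{theorem}

We say that $A$ \emph{has the model property} if these conditions hold. It can often be tested on modules. For a graded $A$-module $M$, let $\At(M)$ be the Atiyah algebroid of pairs $(v,\nabla_v)$, where $v\in T$ and $\nabla_v\in\mathrm{End}_k(M)$ satisfies $\nabla_v(am)=v(a)m\pm a\nabla_v(m)$. A \emph{connection} on $M$ is a graded $A$-linear section of $\At(M)\to T$.

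\begin{theorem}\label{thm:tests}
\begin{itemize}
\item[(a)] If $A$ has the model property, then every graded ideal $I\subseteq A$ containing $dA$ is stable under all derivations of $A$.
\item[(b)] If every graded $A$-module is flat, or if every graded $A$-module admits a connection, then $A$ has the model property.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:class}
\begin{itemize}
\item[(i)] A cofibrant commutative dg-algebra has the model property if and only if it is $k$ or is acyclic.
\item[(ii)] For $k=\mathbb R$ and a manifold $M$ of positive dimension, $C^\infty(M)$ does not have the model property.
\item[(iii)] Field extensions of $k$, and the algebras $k[x]/(f)$ with $f\neq0$, have the model property.
\item[(iv)] A finitely generated ordinary algebra with the model property is finite-dimensional. For reduced algebras the converse holds.
\item[(v)] Let $k$ be algebraically closed. Let $A$ be a finitely generated ordinary algebra with an auxiliary grading $A=k\oplus\bigoplus_{i>0}A^{(i)}$. Then $A$ has the model property if and only if $A\cong k[x]/(x^n)$ for some $n\geq 1$.
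\end{itemize}
\end{corollary}

To obtain a model category for general $A$, one must therefore change the weak equivalences or the objects. Both can be done. Part (b) below is in the spirit of the algebraically fibrant objects of \cite{nik,bou}.

\begin{theorem}\label{thm:genuine}
Let $A$ be arbitrary.
\begin{itemize}
\item[(a)] $\Algd$ has a combinatorial model structure with the cofibrations of Section \ref{sec:prelim}, in which every object is fibrant. Its weak equivalences are the quasi-isomorphisms $\g\to\h$ with $\rho(\g)=\rho(\h)$. Its fibrations are the maps that are surjective on the kernels of the anchors.
\item[(b)] The quasi-isomorphisms and surjections form a model structure on $P/\Algd$. The functor $P\amalg(-)$ is a left Quillen equivalence from the semi-model category $\Algd$ to this model category.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), we apply the recognition theorem \cite[Theorem 2.1.19]{hov}. The proposed weak equivalences satisfy two out of three and are closed under retracts. The proposed fibrations are detected by lifting against the maps $0\to\Free(D^0)$, with $D$ a two-dimensional acyclic complex. Relative cell complexes of these maps have the form $\g\to\g\ad{D^0}$ with $D$ acyclic. They are cofibrations, and they are weak equivalences by Lemma \ref{lem:path}(b) and because they have retractions.

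Finally, a map is surjective if and only if it is surjective on both the kernels and the images of the anchors. So the fibrations that are weak equivalences are exactly the surjective quasi-isomorphisms, as required.

For (b), take the coslice of the model structure in (a). Every object under $P$ is transitive, so the weak equivalences and fibrations are as claimed. For cofibrant $\g$, the unit $\g\to P\amalg\g$ is a quasi-isomorphism by Theorem \ref{thm:flat}. Hence a map $P\amalg\g\to\h$ is a quasi-isomorphism if and only if its adjoint is.
\end{proof}

\section{Attaching cells to flat algebroids}\label{sec:flat}
In this section we prove Theorem \ref{thm:flat}. Fix complexes $V\subseteq W$ over $T$ and put $N=W/V$. For an algebroid $\g$ with a chain map $V\to\g$ over $T$, consider the pushout
\[
\h=\g\amalg_{\Free(V)}\Free(W).
\]
We will deform $\h$ to an algebroid in which $\g$ is abelian and all anchors vanish. The deformation is torsion-free for action algebroids, and the bar resolution transports this property to flat algebroids.

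\paragraph{The special fibre}
Let $\cS(p,q)$ be the quotient of $\cO(p+q)$ by the span of those iterated brackets in which some bracket has all of its entries among the last $q$ variables. This is a complex with an action of $\Sigma_p\times\Sigma_q$. We have $\cS(0,1)=k$ and $\cS(0,q)=0$ for $q\neq1$. For a dg-$A$-module $M$, put
\[
E_{p,q}(M)=\big(\cS(p,q)\otimes N^{\otimes p}\otimes M^{\otimes_A q}\big)_{\Sigma_p\times\Sigma_q}.
\]
As $k$ has characteristic zero, this is a natural summand of $\cS(p,q)\otimes N^{\otimes p}\otimes M^{\otimes_Aq}$.

Let $M^{\mathrm{ab}}$ be $M$ with zero brackets and anchor. Then $M^{\mathrm{ab}}\ad{N^0}$ is the free $A$-linear $\cO$-algebra on $M\oplus(A\otimes N)$, modulo the ideal generated by the brackets of elements of $M$. Therefore
\begin{equation}\label{eq:special}
M^{\mathrm{ab}}\ad{N^0}=\bigoplus_{p,q}E_{p,q}(M).
\end{equation}

\begin{proposition}\label{prop:filt}
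If $\g$ is flat, then $\g\to\h$ is injective, and $\h$ has an exhaustive filtration $\g=F_1\subseteq F_2\subseteq\cdots$ by dg-$A$-modules with
\[
F_n/F_{n-1}\cong\bigoplus_{2p+q=n,\ p\geq1}E_{p,q}(\g)\qquad(n\geq2).
\]
The filtration and these isomorphisms are natural in the flat algebroid $\g$ under $V$.
\end{proposition}

\begin{proof}
\emph{Step 1: the deformation.}
We work with algebroids over $A[t]$ whose anchor takes values in $T[t]$. For $\lambda\in k$, the functor $(-)/(t-\lambda)$ to $\Algd$ has the right adjoint $(-)\times_TT[t]$. It therefore preserves pushouts, and it clearly preserves free algebroids.

Give $t$ weight $1$, and consider the subalgebroid $t\g[t]\subseteq\g[t]$ and the complexes
\[
\widetilde V=tV[t]\ \subseteq\ \widetilde W=tV[t]+t^2W[t]
\]
over $T[t]$. With free algebroids now taken over $k[t]$, define
\[
\Phi(\g)=t\g[t]\amalg_{\Free(\widetilde V)}\Free(\widetilde W).
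\]
This has a presentation that is homogeneous for the weight, so it is graded in weights $\geq1$. Setting $t=1$ gives $\h$.

Modulo $t$, all anchors vanish and $t\g[t]$ becomes $\g^{\mathrm{ab}}$ in weight $1$. The inclusion $\widetilde V\to\widetilde W$ becomes $V\to V\oplus N$, with $N$ in weight $2$. By \eqref{eq:special},
\begin{equation}\label{eq:modt}
\Phi(\g)/t\cong\bigoplus_{p,q}E_{p,q}(\g)
\end{equation}
naturally in $\g$, where $E_{p,q}(\g)$ has weight $2p+q$.

It now suffices to show that multiplication by $t$ is injective on $\Phi(\g)$. Indeed, $\h$ is then the increasing union of the weight components of $\Phi(\g)$, and the associated graded is \eqref{eq:modt}.

\emph{Step 2: action algebroids.}
Suppose that $\g=A\otimes\lf$ and that $V$ maps into $1\otimes\lf$. The action algebroid functor is a left adjoint, so
\[
\Phi(\g)=A\otimes\big(L\amalg_{\cO(\widetilde V)}\cO(\widetilde W)\big),\qquad L=t\lf[t],
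\]
where the pushout is taken in $k[t]$-linear $\cO$-algebras. Forget the differentials and choose a graded complement of $V$ in $W$. The pushout then becomes $L\amalg\cO(N')$, where $L$ and $N'\cong t^2N[t]$ are free over $k[t]$.

For $\cO=\Lie$, this coproduct is $L\ltimes\Lie(\cU(L)\otimes_{k[t]}N')$. The enveloping algebra $\cU(L)$ is free over $k[t]$ by the Poincar\'e--Birkhoff--Witt theorem, and a free Lie algebra is a summand of the tensor algebra. So the coproduct is torsion-free.

For $\cO=L_\infty$, the underlying graded operad is free on the brackets. The coproduct is thus a sum indexed by rooted trees with leaves labelled by $L$ or $N'$, in which no vertex has only $L$-leaves as inputs. Each term consists of the coinvariants of a finite group acting on a tensor product of free $k[t]$-modules. Again the coproduct is torsion-free.

\emph{Step 3: flat algebroids.}
Consider the bar resolution \eqref{eq:bar}. The chain maps $\g\to B_n$ given by $x\mapsto1\otimes\dots\otimes1\otimes x$ lie over $T$ and commute with all faces, degeneracies and the augmentation. Composing with $V\to\g$ makes $B_\bullet\to\g$ an augmented simplicial algebroid under $V$, each of whose terms $B_n$ is as in Step 2. We obtain an exact sequence of simplicial modules
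\[
0\to\Phi(B_\bullet)\xrightarrow{\ t\ }\Phi(B_\bullet)\to\Phi(B_\bullet)/t\to0 .
\]
Write $\pi_i$ for homology in the simplicial direction. Since $\Phi$ preserves reflexive coequalisers, $\pi_0\Phi(B_\bullet)=\Phi(\g)$. The kernel of $t$ on $\Phi(\g)$ is therefore a quotient of
\[
\pi_1\big(\Phi(B_\bullet)/t\big)=\bigoplus_{p,q}\pi_1E_{p,q}(B_\bullet).
\]
Now $B_\bullet$ is a free resolution of the flat graded module $\g$. By the Eilenberg--Zilber and K\"unneth theorems, $B_\bullet^{\otimes_Aq}$ is a resolution of $\g^{\otimes_Aq}$. Hence $\pi_1E_{p,q}(B_\bullet)=0$, and $t$ is injective on $\Phi(\g)$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:flat}}
For (a), take $V=0$ and $W=D$ acyclic. Then $N=D$ is contractible over $k$, so $E_{p,q}(\g)$ is acyclic for $p\geq1$. By Proposition \ref{prop:filt}, $\g\to\g\ad D$ is a quasi-isomorphism. Now apply Lemma \ref{lem:adm}.

Assertions (b) and (c) pass to retracts under $\g$. We may therefore assume that $\h$ is the colimit of a sequence $\g=\h_0\to\h_1\to\cdots$ of pushouts of the above form.

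If $\h_i$ is flat, strongly flat or cofibrant as a dg-module, then so is each $E_{p,q}(\h_i)$. By Proposition \ref{prop:filt}, $\h_i\to\h_{i+1}$ is then injective with cokernel in the same class. This gives (b) by induction.

For (c), put $\h_i'=\g'\amalg_\g\h_i$. Both $\h_i$ and $\h_i'$ are strongly flat by (b). If $\h_i\to\h_i'$ is a quasi-isomorphism, then so are its tensor powers over $A$, and hence so are the maps $E_{p,q}(\h_i)\to E_{p,q}(\h_i')$. By naturality of the filtration, $\h_{i+1}\to\h_{i+1}'$ is a quasi-isomorphism. We conclude by induction and passage to the colimit.\qed

\section{Transitive replacement}\label{sec:trans}
This section proves Theorem \ref{thm:crit}. The implication $(2)\Rightarrow(1)$ is trivial. We will show that $(1)\Rightarrow(3)\Rightarrow(2)$ and that $(2)\Leftrightarrow(4)$.

\paragraph{Arbitrary model structures}
Let $\mathcal M$ be any model structure on $\Algd$ whose weak equivalences are the quasi-isomorphisms. We show that its fibrant objects are transitive up to a localisation that does not affect homology. The first step uses Rezk's observation \cite{rez} that right properness depends only on the weak equivalences. We give the argument, since we compare with a semi-model structure.

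\begin{lemma}\label{lem:proper}
The model structure $\mathcal M$ is right proper.
\end{lemma}
\begin{proof}
Let $f\colon Y\to Y'$ be a quasi-isomorphism. We first show that the functor $f_!\colon\Algd/Y\to\Algd/Y'$ becomes an equivalence after inverting quasi-isomorphisms.

Let $QZ\to Z$ be a functorial cofibrant replacement in the sense of Section \ref{sec:prelim}, and fix a surjection $D\to Y'$ from an acyclic complex. For $Z$ over $Y'$, put
\[
G(Z)=Y\times_{Y'}(QZ)\ad D .
\]
The map $QZ\to(QZ)\ad D$ is a quasi-isomorphism by Theorem \ref{thm:flat}. So is $G(Z)\to(QZ)\ad D$, being the pullback of $f$ along a surjection. Thus $G$ preserves quasi-isomorphisms, and there are natural quasi-isomorphisms
\[
f_!G(Z)\to(QZ)\ad D\leftarrow QZ\to Z\quad\text{over }Y',\qquad Z\leftarrow QZ\to Gf_!(Z)\quad\text{over }Y .
\]
So $G$ provides an inverse to $f_!$.

It follows that $(f_!,f^*)$ is a Quillen equivalence between the slices of $\mathcal M$ \cite[Proposition 1.3.13]{hov}. Let $E\to Y'$ be an $\mathcal M$-fibration and let $E'\to f^*E$ be an $\mathcal M$-cofibrant replacement. Its adjoint $E'\to E$ is a quasi-isomorphism, and hence so is $f^*E\to E$.
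\end{proof}

Let $\Theta=1+d(A_1)$. This is a multiplicative set of cycles of degree $0$, because
\[
(1+da)(1+db)=1+d(a+b+a\,db).
\]
Its elements act as the identity on the homology of any dg-$A$-module $M$. Hence $M\to\Theta^{-1}M$ is a quasi-isomorphism. Put $A'=\Theta^{-1}A$.

\begin{lemma}\label{lem:fibrant}
If $X$ is $\mathcal M$-fibrant, then $\Theta^{-1}X\to\Theta^{-1}T$ is surjective.
\end{lemma}
\begin{proof}
Put $S=\rho(X)$. For an algebroid $Y$, let $c(Y)$ be the image of $Y\to T/S$. There is a natural exact sequence
\[
0\to\ker(X\to T)\to X\times_TY\to Y\to c(Y)\to0 .
\]
The projection $X\times_TY\to Y$ is an $\mathcal M$-fibration, so $X\times_T(-)$ preserves quasi-isomorphisms by Lemma \ref{lem:proper}. Consequently $c$ preserves quasi-isomorphisms.

Applying this to $0\to P$ shows that $c(P)=T/S$ is acyclic. Every $Y$ is connected to a transitive algebroid by the quasi-isomorphisms $Y\leftarrow QY\to QY\amalg P$. Hence $c(Y)$ is acyclic for every $Y$.

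Let $w\in T$ be a homogeneous cycle and take $Y=\Free(kw)$, so that $\rho(Y)=Aw+A[w,w]$. Denote images in $\Theta^{-1}(T/S)$ by a bar. We claim that $\bar w=0$.

Suppose first that $\overline{[w,w]}=0$. Then $A'\bar w=\Theta^{-1}c(Y)$ is acyclic. So $\bar w=d(\sigma^{-1}b\,\bar w)$ for some $b\in A_1$ and $\sigma\in\Theta$. This gives $(\sigma-db)\bar w=0$, and $\sigma-db\in\Theta$, so $\bar w=0$. For even $w$ we have $[w,w]=0$, which proves the claim in that case. For odd $w$ the cycle $[w,w]$ is even, so its image vanishes and the same argument applies.

In particular, all boundaries of $T$ vanish in $\Theta^{-1}(T/S)$. This complex thus has zero differential. Since it is acyclic, it is zero.
\end{proof}

\paragraph{Proof of $(1)\Rightarrow(3)$}
Derivations of $A$ extend uniquely to $A'$, so each $\h\in\Algd$ gives an action algebroid $A'\otimes\h$ over $A'$. By the Leibniz rules, the $A'$-submodule spanned by the elements $1\otimes ax-a\otimes x$ is an ideal. The quotient is $\Theta^{-1}\h$, which is therefore an algebroid over $A'$, functorially in $\h$. With componentwise operations,
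\[
\Lambda(\h)=\Theta^{-1}\h\times_{\Theta^{-1}T}T
\]
is an algebroid over $A$, and there is a natural map $\h\to\Lambda(\h)$.

Suppose that $\Theta^{-1}\h\to\Theta^{-1}T$ is surjective. Then $\Lambda(\h)$ is transitive. Moreover, $\Lambda(\h)\to\Theta^{-1}\h$ is the pullback of a quasi-isomorphism along a surjection. It follows that $\h\to\Lambda(\h)$ is a quasi-isomorphism.

Now choose an $\mathcal M$-trivial cofibration $0\to X$ with $X$ $\mathcal M$-fibrant. Its pushout $\g\to\g\amalg X$ is a quasi-isomorphism for every $\g$. By Lemma \ref{lem:fibrant}, the previous paragraph applies to $\h=\g\amalg X$. So $R(\g)=\Lambda(\g\amalg X)$ satisfies (3).\qed

\paragraph{Proof of $(3)\Rightarrow(2)$}
This is Quillen's path object argument \cite[II.4]{qui}. Let $D$ be acyclic and let $j\colon\g\to\h=\g\ad D$ be the canonical map. Since $R(\g)$ is transitive, there is a map $s\colon\h\to R(\g)$ with $sj=\eta_\g$. Thus $H(s)$ is surjective.

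The maps $R(j)s$ and $\eta_\h$ agree on $\g$, so they agree on homology by Lemma \ref{lem:path}(a). Thus $H(s)$ is injective. It follows that $j$ is a quasi-isomorphism, and Lemma \ref{lem:adm} applies.\qed

\paragraph{Proof of $(2)\Leftrightarrow(4)$}
For any ideal $J\subseteq K(\g)$, the universal property of the coproduct gives
\begin{equation}\label{eq:quot}
(\g/J)\amalg P=\g\amalg P,\qquad\text{and hence}\qquad K(\g/J)=K(\g)/J.
\end{equation}
If (2) holds, then both $\g$ and $\g/K(\g)$ map quasi-isomorphically to $\g\amalg P$. So $K(\g)$ is acyclic.

Conversely, assume (4). By \eqref{eq:quot}, \emph{every} ideal contained in some $K(\g)$ is acyclic. Let $D$ be an acyclic complex over $T$. Filter $\g\ad D$ by letting $F_p$ be the $A$-span of the iterated brackets of elements of $\g$ and $D$ with at most $p$ entries from $D$.

The differential preserves this filtration, and by the Leibniz rules the brackets add filtration degrees. The associated graded is an algebroid whose anchor vanishes on $\gr_p$ for $p>0$. It is generated by the images of $\g$ in $\gr_0$ and of $D$ in $\gr_1$. This gives a surjection, natural in $\g$,
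\[
\pi_\g\colon\g\ad{D^0}\longrightarrow\gr\big(\g\ad D\big).
\]

We claim that $\pi_\g$ is an isomorphism when $\g$ is transitive. Lift $D\to T$ to a chain map $\sigma\colon D\to\g$. Then $e\mapsto e-\sigma(e)$ defines a map $\g\ad{D^0}\to\g\ad D$ under $\g$, with inverse $e\mapsto e+\sigma(e)$. Both maps preserve the filtrations. The algebroid $\g\ad{D^0}$ is graded by the number of entries from $D$, so it is its own associated graded. The induced isomorphism of associated graded objects agrees with $\pi_\g$ on generators, which proves the claim.

For general $\g$, apply naturality to $\g\to\g\amalg P$. The claim yields
\[
\ker\pi_\g\ \subseteq\ \ker\Big(\g\ad{D^0}\to\g\ad{D^0}\amalg P\Big)=K\big(\g\ad{D^0}\big).
\]
Hence the ideal $\ker\pi_\g$ is acyclic, and $\pi_\g$ is a quasi-isomorphism. By Lemma \ref{lem:path}(b), the map $\g\to\gr(\g\ad D)$ is then a quasi-isomorphism. It lands in the summand $\gr_0=F_0$. So $\g\to F_0$ is a quasi-isomorphism and $\gr_p$ is acyclic for all $p>0$. Therefore $\g$ is admissible, and (2) follows from Lemma \ref{lem:adm}.\qed

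\section{Applications}\label{sec:appl}
We now prove Theorem \ref{thm:tests} and Corollary \ref{cor:class}.

\paragraph{Embeddings}
A \emph{graded algebroid} is defined like an algebroid, using the underlying graded objects of $A$ and $\cO$ and no differentials. For $\cO=\Lie$ the Jacobi identity is retained. For $\cO=L_\infty$ no Jacobi identities remain, since the graded operad is free.

\begin{lemma}\label{lem:embed}
If the graded algebroid underlying $\g$ embeds in a transitive graded algebroid $\h$, then $K(\g)=0$.
\end{lemma}
\begin{proof}
The algebroid $\g\amalg P$ is the quotient of $\Free(\g\oplus D_T)$ by the ideal generated by $\ker(\Free(\g)\to\g)$. This kernel is a subcomplex, so the graded ideal that it generates is already stable under $d$. Hence $\g\amalg P$ is also the coproduct of $\g$ and $\Free(D_T)$ as graded algebroids. A graded lift $D_T\to\h$ now factors the embedding through $\g\amalg P$.
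\end{proof}

\begin{remark}
Suppose that $\cO=\Lie$ and that $A$ has zero differential. A graded algebroid is then an algebroid with zero differential, for which $K(\g)$ is acyclic only if it vanishes. By Lemma \ref{lem:embed}, the model property is therefore equivalent to a statement without any homotopy theory: \emph{every graded Lie algebroid over $A$ embeds in a transitive one}.
\end{remark}

To construct embeddings we use the enveloping algebra $\cU(\g)$ of \cite{rin}. The recursion in the next proof is taken from \cite{lsx}, where $\g$ comes from a vector bundle. The bar resolution removes this hypothesis.

\begin{lemma}\label{lem:pbw}
Let $\g$ be a graded Lie algebroid with a $k$-bilinear operation $(x,y)\mapsto\nabla_xy$ of degree $0$ such that
\[
\nabla_{ax}y=a\nabla_xy,\qquad\nabla_x(ay)=\rho(x)(a)y\pm a\nabla_xy .
\]
Then $\g\to\cU(\g)$ is injective.
\end{lemma}
\begin{proof}
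Extend $\nabla_x$ to the derivation of $\Sym_A\g$ that acts on $A$ by $\rho(x)$. Define a left $A$-linear map $\theta\colon\Sym_A\g\to\cU(\g)$ recursively by $\theta(a)=a$ and
\[
\theta(x_1\cdots x_n)=\frac1n\sum_i\pm\Big(x_i\,\theta(u_i)-\theta(\nabla_{x_i}u_i)\Big),\qquad u_i=x_1\cdots\widehat{x_i}\cdots x_n .
\]
This is well defined because $x\theta(u)-\theta(\nabla_xu)$ is $A$-bilinear in $x$ and $u$: the two terms involving $\rho(x)(a)$ cancel.

The map $\theta$ is natural for maps preserving $\nabla$. It is filtered, induces the canonical map $\Sym_A\g\to\gr\,\cU(\g)$, and satisfies $\theta(x)=x$. For an action algebroid we have $\cU(A\otimes\lf)=A\otimes\cU(\lf)$. In that case $\theta$ is bijective by the classical Poincar\'e--Birkhoff--Witt theorem.

For general $\g$, equip $A\otimes\g$ with the operation
\[
\nabla_{a\otimes x}(b\otimes y)=a\rho(x)(b)\otimes y\pm ab\otimes\nabla_xy .
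\]
This construction is natural, and the counit $A\otimes\g\to\g$ preserves $\nabla$. Thus all maps in the diagram $B_1\rightrightarrows B_0\to\g$ from \eqref{eq:bar} preserve $\nabla$. Both $\Sym_A$ and $\cU$ send this reflexive coequaliser to a coequaliser of modules. Since $\theta$ is bijective for $B_0$ and $B_1$, it is bijective for $\g$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:tests}}
For (a), let $\g$ be the free $A/I$-module on $e_1,e_2,z$ in degree $0$. Give it zero differential and anchor, and let $[e_1,e_2]=z$ be the only non-trivial bracket of generators. The complex $K(\g)$ is acyclic and has zero differential, so it vanishes. By Lemma \ref{lem:heis}, $v(a)z=0$ for all $a\in I$ and $v\in T$. This means that $v(a)\in I$.

For (b), if all graded modules are flat, apply Theorem \ref{thm:flat}(a) and Lemma \ref{lem:adm}. Suppose instead that all graded modules admit connections. By Lemma \ref{lem:embed}, it suffices to embed each graded algebroid $\g$ in a transitive one. Choose a connection $\nabla$ on the module $\g$.

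If $\cO=\Lie$, then Lemma \ref{lem:pbw} applies to the operation $\nabla_{\rho(x)}y$. Left multiplication therefore embeds $\g$ in $\At(\cU(\g))$. This algebroid is transitive because $\cU(\g)$ admits a connection.

If $\cO=L_\infty$, note that
\[
\beta(x,y)=[x,y]-\nabla_{\rho(x)}y+(-1)^{|x||y|}\nabla_{\rho(y)}x
\]
is $A$-bilinear. Equip $T\oplus\g$ with the projection to $T$ as anchor and with the binary bracket
\[
[(v,x),(w,y)]=\big([v,w],\ \nabla_vy-(-1)^{|v||w|}\nabla_wx+\beta(x,y)\big).
\]
Define the higher brackets by applying those of $\g$ to the second components. This is a transitive graded algebroid, and $x\mapsto(\rho(x),x)$ is the required embedding.\qed

\paragraph{Proof of Corollary \ref{cor:class}}
(i) If $A=k$, then $T=0$ and every $K(\g)$ vanishes. If $A$ is acyclic, then so is every dg-$A$-module. In both cases condition (4) holds.

Conversely, let $A$ be cofibrant and not acyclic, and assume the model property. As a graded algebra, $A$ is a subalgebra of a free graded-commutative algebra $C=\Sym(V)$, with a retraction $r\colon C\to A$.

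We first show that a non-zero graded ideal $I\subseteq A$ which is stable under all derivations equals $A$. Let $x$ and $y$ range over a homogeneous basis of $V$. For $a\in I$, the chain rule applied to $a=r(a)$ gives
\[
\frac{\partial a}{\partial x}=\sum_y\frac{\partial\,r(y)}{\partial x}\cdot r\Big(\frac{\partial a}{\partial y}\Big).
\]
Each $r\circ\partial/\partial y$ restricts to a derivation of $A$, so the right-hand side lies in $CI$. The non-zero ideal $CI$ is therefore stable under all partial derivatives, and so it contains $1$. Applying $r$ gives $I=A$.

Now let $I$ be the ideal generated by all odd elements and all boundaries. If $1\in I$, then $1=\sum a_i\,dy_i+\nu$ with $a_i$ even, $y_i$ odd and $\nu$ nilpotent. The boundary $d(\sum a_iy_i)$ then differs from $1$ by a nilpotent element. It is thus invertible, which makes $A$ acyclic. So $I\neq A$.

By Theorem \ref{thm:tests}(a) and the previous step, $I=0$. In particular $d=0$. The same two facts now show that the proper ideal $A\cap\Sym^{\geq1}(V)$ vanishes, so $A=k$.

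(ii) The ideal of functions vanishing at a point is not stable under a vector field which is non-zero at that point.

(iii) Over a field all modules are flat. Let $A=k[x]/(f)$ and $v\in T$, and represent $v(x)$ by a polynomial $p$. Then $f$ divides $f'p$, so every irreducible factor of $f$ divides $p$. It follows that $g$ divides $g'p$ for each divisor $g$ of $f$. Every ideal is thus stable under $T$, and every cyclic module has a connection. Every module over an Artinian principal ideal ring is a direct sum of cyclic modules \cite{koe}. So Theorem \ref{thm:tests}(b) applies.

(iv) Suppose that $A$ has positive Krull dimension. Choose a minimal prime $\mathfrak p$ with $\dim A/\mathfrak p>0$, an element $s\in A$ with annihilator $\mathfrak p$, and $x\in A$ whose image in $A/\mathfrak p$ is transcendental over $k$. Extend $\partial/\partial x$ to the fraction field of $A/\mathfrak p$ and clear denominators. This gives a derivation $w$ of $A/\mathfrak p$ with $w(x)\neq0$. Then $v(a)=w(a)s$ is a derivation of $A$, and $c=v(x)$ has annihilator $\mathfrak p$.

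If $A$ has the model property, then $c=v(x-\lambda)$ lies in $(x-\lambda)A$ for every $\lambda\in k$. By generic freeness \cite[Theorem 14.4]{eis}, there is a non-zero $f\in k[x]$ such that $A[f^{-1}]$ is free over $k[x][f^{-1}]$. Since $f\notin\mathfrak p$, the element $c$ is non-zero in this free module. It therefore cannot be divisible by $x-\lambda$ for all of the infinitely many $\lambda\in k$, a contradiction.

Conversely, a reduced finite-dimensional algebra is a finite product of fields, over which all modules are flat.

(v) One direction is (iii). Assume the model property. By (iv), $A$ is finite-dimensional, hence local with maximal ideal $\mathfrak m=\bigoplus_{i>0}A^{(i)}$. We must rule out $\dim\mathfrak m/\mathfrak m^2\geq2$, so suppose that this holds.

Every derivation preserves all ideals between $\mathfrak m^2$ and $\mathfrak m$, so it acts on $\mathfrak m/\mathfrak m^2$ by a scalar. Applied to the Euler derivation of the grading, this lets us rescale the grading so that $A^{(1)}$ generates $A$.

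Let $0\neq x\in A^{(1)}$ and $q\in A^{(2)}$. The ideal $(x+q)$ is stable under the Euler derivation, so it contains $q$. Comparing weights gives $q\in xA^{(1)}$. Hence every non-zero functional on $A^{(2)}$ defines a non-degenerate symmetric form on $A^{(1)}$. Over an algebraically closed field every pencil of forms has a degenerate member, so $\dim A^{(2)}\leq1$.

If $A^{(2)}=0$, then all of $\mathfrak{gl}(A^{(1)})$ acts by derivations. Otherwise, choose an orthonormal basis of $A^{(1)}$, so that $x_ix_j=\delta_{ij}q$. Then $x_iq=x_ix_j^2=0$ for $j\neq i$. Thus $A^{(3)}=0$ and $\mathfrak{so}(A^{(1)})$ acts by derivations. In both cases some derivation does not act by a scalar on $\mathfrak m/\mathfrak m^2$, a contradiction.\qed

\end{document}
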